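\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{A Short Proof of Global Existence for\\
Nonlocal Adhesion Models on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hillen and Buttensch\"on showed that the one-dimensional
Armstrong--Painter--Sherratt model for cell-cell adhesion has a unique global
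solution under no-flux boundary conditions. We give a short proof of their
theorem. We cut off the density in the adhesive flux to an interval $[0,M]$,
solve the resulting equation on an arbitrary time interval by one contraction
in the supremum norm, and check that the cut-off is never active. The argument
rests on the heat kernel and Fourier series, and it needs neither a local
theory nor a continuation argument. It also gives non-negativity and bounds
that are uniform in time.
\end{abstract}

\section{Introduction}\label{S:intro}

Cells in a tissue bind to their neighbours and pull on them. These forces
drive aggregation and cell sorting, and their loss is one step in the invasion
of a tumour. Armstrong, Painter and Sherratt \cite{APS} described them by
letting the cell density $u(x,t)$ drift with a velocity that depends on all
cells within a sensing radius $R$,
\begin{equation}\label{APS}
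 u_t = D u_{xx}-\alpha\left(u\int_{-R}^{R}H(u(x+r,t))\,\Omega(r)\dd r\right)_x .
\end{equation}
Here $D$ is the diffusivity, $\alpha$ measures adhesion, $H$ relates force to
density, and the odd kernel $\Omega$ orients the force. On unbounded domains,
existence and boundedness for such models were studied in
\cite{SGAP,DGVW,HPW}.

Hillen and Buttensch\"on \cite{HB} posed \eqref{APS} on an interval. Their
main result \cite[Theorems 3.3 and 4.2]{HB} is that the no-flux problem has a
unique global mild solution in $H^1$, whose gradient grows at most
exponentially. Their proof runs a short-time contraction in $H^1$, which
requires differences of derivatives of the non-local term, and continues the
solution by two successive energy estimates. Non-negativity of the solution is
used there, but is not derived.

The closest later work is by Ahn, Chae and Lee \cite{ACL}, who obtained
uniformly bounded strong solutions for two populations with linear $H$ and
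logistic growth in dimension two and higher. They combine a local theory in
$W^{1,p}$, maximal regularity, a blow-up criterion and a Moser--Alikakos
estimate. Eckardt et al.\ \cite{EPSZ} constructed global weak-strong solutions
of more general adhesion systems on bounded domains. For drifts of convolution
type on the torus or the whole space, see \cite{GHLP,CSS,MMR}.

In this paper we reprove the theorem of \cite{HB}, under slightly weaker
assumptions, by cutting off the density in the adhesive flux to $[0,M]$. This
one modification does three things. It makes the flux globally Lipschitz, so
the equation can be solved for all times at once. It turns the equation into
the heat equation wherever $u<0$, so $u$ stays non-negative. Finally, since
mass is conserved, the modified flux has $L^2$-norm of order $\sqrt M$. Hence
$u\le |u_0|_\infty+C\sqrt M$, which is at most $M$ when $M$ is large. The
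derivative of the non-local term enters only afterwards, and only once. We
recover the gradient estimate of \cite{HB} for all non-constant initial data.
For constant data that estimate can fail near $t=0$, and we prove a corrected
form (Remark~\ref{R:constant}).

The individual devices are known. Cutting off a nonlinearity is a standard way
to obtain positive solutions, and the exponentially weighted norm is due to
Bielecki \cite{Bie}. That the mass controls the adhesion velocity is already
used in \cite{HB}. Closing a supremum bound through a sublinear heat semigroup
estimate is common in the chemotaxis literature, see \cite{BBTW}. Our
contribution is to combine them so that the local theory and the continuation
become unnecessary. No result from the papers above is used in the proofs.

\subsection{Outline}
Section~\ref{S:bc} recalls the boundary conditions. In
Section~\ref{S:existence} we list the assumptions and solve the model with
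cut-off. In Section~\ref{S:global} we remove the cut-off and prove the
theorem. Section~\ref{S:conclusion} comments on boundary conditions of Robin
type.

\section{Boundary conditions for non-local operators}\label{S:bc}

Let $D>0$, $\alpha\in\R$, $0<R<L/2$ and $V=[-R,R]$. Following \cite{HB}, we
write the adhesion velocity of a density $v$ on $[0,L]$ as
\begin{equation}\label{K}
 \K[v](x)=\int_V F(v(x+r),x,r)\,\Omega(r)\dd r .
\end{equation}
The typical choice is $F(u,x,r)=\chi_{E(x)}(r)H(u)$, where the sampling domain
$E(x)\subset V$ keeps $x+r$ inside $[0,L]$. Terms that describe adhesion to
the walls may be added. Values of $v$ outside $[0,L]$ are not sampled, and in
\eqref{K} we set them to zero.

The existence theory of \cite{HB} concerns the \emph{independent case}, in
which diffusion and adhesion each carry no flux through the boundary. Thus $u$
satisfies Neumann conditions, and the operator $\K$ is required to satisfy
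\begin{equation}\label{noflux}
 \K[v](0)=\K[v](L)=0\qquad\text{for every density } v .
\end{equation}

\begin{example}[no-flux, from \cite{HB}]\label{E:noflux}
The interval $E(x)=[\max\{-R,R-2x\},\ \min\{R,2L-R-2x\}]$ shrinks to a point
at $x=0$ and at $x=L$. Hence $F=\chi_{E(x)}(r)H(u)$ satisfies \eqref{noflux}.
\end{example}

\section{Existence and Uniqueness with a Cut-off}\label{S:existence}

We study the problem
\begin{equation}\label{model}
\left\{\begin{array}{rcl}
 u_t&=&Du_{xx}-\alpha\,(u\,\K[u])_x,\qquad 0<x<L,\quad t>0,\\[1ex]
 u_x(0,t)&=&u_x(L,t)\;=\;0,\\[1ex]
 u(x,0)&=&u_0(x).
\end{array}\right.
\end{equation}
We write $|\cdot|_p$ for $L^p$-norms, $(\cdot,\cdot)$ for the inner product of
$L^2(0,L)$, and $u(t)=u(\cdot,t)$. We put $\|v\|=|v_x|_2$ and
$|v|_{H^1}=|v|_2+\|v\|$. With $m_0=\int_0^Lu_0\dd x$ and $T>0$, let
\[
 \cY=\left\{v\in H^1(0,L):\int_0^Lv\dd x=m_0\right\},\qquad
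 \cX=C^0([0,T],\cY).
\]
Functions in $\cX$ are continuous on $[0,L]\times[0,T]$. Our assumptions are
the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*,itemsep=0.3ex]
\item $u_0\in\cY$ and $u_0\ge0$.
\item $\Omega(r)=\frac{r}{|r|}\omega(r)$, where $\omega\ge0$ is even and
      $\omega(R)=0$.
\item $\omega\in L^\infty(V)$ and $\int_0^R\omega\dd r=\frac12$.
\item $|F(u,x,r)|\le k_1(1+|u|)$ and $|F_u(u,x,r)|\le k_2$.
\item $F$ is Borel measurable, and piecewise continuous in $r$.
\item If $v\in\cY$, then $\K[v]\in H^1(0,L)$ and
      $|\K[v]_x|_2\le k_5(1+|v|_{H^1})$.
\end{enumerate}
These are assumptions (A1)--(A6) of \cite{HB}, where measurability is tacit,
with three requirements dropped: that $F_u$ be Lipschitz, that $\K[v]_x$ be
bounded, and that $|\K[v]_x|_2\le k_4(1+|v|_\infty)$. Since
$\int_V|\Omega|\dd r=1$, assumption (A4) gives, for continuous $v$ and $w$,
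\begin{equation}\label{Kbounds}
 |\K[v]|_\infty\le k_1\bigl(1+|\Omega|_\infty|v|_1\bigr),\qquad
 |\K[v]-\K[w]|_\infty\le k_2|v-w|_\infty .
\end{equation}

Let $\Gamma(x,t)=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$ for $t>0$, and $\Gamma=0$ for
$t\le0$. Away from the origin, $\Gamma$ is a smooth solution of the heat
equation. For $f,g\in L^2(0,L)$ let $f^{e}$ and $g^{o}$ be the even and the
odd $2L$-periodic extension, and define
\[
 S(t)f=\Gamma(\cdot,t)*f^{e},\qquad B(t)g=\Gamma_x(\cdot,t)*g^{o}.
\]
Then $S(t)$ is the Neumann heat semigroup. It preserves mass and does not
increase $|\cdot|_\infty$. We also use the two orthonormal bases
\[
 \phi_0=\tfrac1{\sqrt L},\quad \phi_n=\sqrt{\tfrac2L}\cos(\mu_nx)
 \qquad\text{and}\qquad
 \psi_n=\sqrt{\tfrac2L}\sin(\mu_nx),\qquad \mu_n=\tfrac{n\pi}L,\quad n\ge1 .
\]
In these bases $S(t)\phi_n=e^{-D\mu_n^2t}\phi_n$ and
\begin{equation}\label{B}
 B(t)g=\sum_{n\ge1}\mu_ne^{-D\mu_n^2t}(g,\psi_n)\,\phi_n .
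\end{equation}
In particular $B(t)g$ has mass zero. Recall that $v\in L^2$ lies in $H^1$
exactly when $\sum\mu_n^2(v,\phi_n)^2$ is finite, and that this sum equals
$\|v\|^2$. For $g\in H^1_0$, integration by parts gives
$(g_x,\phi_n)=\mu_n(g,\psi_n)$ and $(g_x,\phi_0)=0$. Therefore
\begin{equation}\label{H10}
 B(t)g=S(t)g_x,\qquad \sum_{n\ge1}\mu_n^2(g,\psi_n)^2=|g_x|_2^2
 \qquad\text{for } g\in H^1_0(0,L).
\end{equation}

\begin{lemma}\label{L:kernel}
There is a function $\kappa\in L^1(0,\infty)$ such that
$|B(t)g|_\infty\le\kappa(t)|g|_2$ for all $g\in L^2(0,L)$ and $t>0$.
\end{lemma}

\begin{proof}
By \eqref{B} and the Cauchy--Schwarz inequality we can take
$\kappa(t)^2=\frac2L\sum_{n\ge1}\mu_n^2e^{-2D\mu_n^2t}$. Since
$\mu_n^2e^{-D\mu_n^2t/2}\le C/t$ and
$\sum_{n\ge1}e^{-D\mu_n^2t/2}\le Ct^{-1/2}$, we have
$\kappa(t)^2\le Ct^{-3/2}e^{-D\mu_1^2t}$. So $\kappa$ is integrable.
\end{proof}

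\begin{definition}[as in \cite{HB}]
A \emph{mild solution} of \eqref{model} on $[0,T]$ is a function $u\in\cX$
with
\[
 u(t)=S(t)u_0-\alpha\int_0^tS(t-s)\bigl(u(s)\K[u(s)]\bigr)_x\dd s,
 \qquad 0\le t\le T .
\]
\end{definition}

By (A6) and \eqref{noflux} we have $v\K[v]\in H^1_0$ for every $v\in\cY$.
Hence, by \eqref{H10}, a function $u\in\cX$ is a mild solution if and only if
\begin{equation}\label{flux}
 u(t)=S(t)u_0-\int_0^tB(t-s)g(s)\dd s
\end{equation}
holds with $g=\alpha u\K[u]$. This form contains no derivative of $u$. For a
compact interval $I$, let $\tau_I:\R\to I$ be the nearest point projection,
and define the cut-off flux
\[
 G_I(v)=\alpha\,\tau_I(v)\,\K[\tau_I(v)] .
\]

\begin{lemma}\label{L:fixed}
Assume (A1)--(A5). For every compact interval $I$ and every $T>0$ there is
exactly one $u\in C^0([0,L]\times[0,T])$ that satisfies \eqref{flux} with
$g=G_I(u)$.
\end{lemma}

\begin{proof}
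By \eqref{Kbounds}, both factors of $G_I$ are bounded Lipschitz maps from
$C^0[0,L]$ to $L^\infty$. So $G_I$ is bounded, and
$|G_I(v)-G_I(w)|_2\le\ell|v-w|_\infty$ for some $\ell$. Put
\[
 (Qv)(t)=S(t)u_0-\int_0^tB(s)\,G_I(v(t-s))\dd s .
\]
By Lemma~\ref{L:kernel} and dominated convergence, $Q$ maps
$C^0([0,L]\times[0,T])$ to itself. In the complete norm
$|v|_{*}=\max_{0\le t\le T}e^{-\lambda t}|v(t)|_\infty$ we have
\[
 |Qv-Qw|_{*}\le\ell\left(\int_0^\infty e^{-\lambda s}\kappa(s)\dd s\right)|v-w|_{*}.
\]
The integral tends to zero as $\lambda\to\infty$, so $Q$ is a contraction for
large $\lambda$.
\end{proof}

\section{Global Existence}\label{S:global}

The cut-off level can be read off from the data. We set
\begin{equation}\label{M}
 b=|\alpha|k_1\bigl(1+|\Omega|_\infty m_0\bigr),\qquad
 c_0=\int_0^\infty\kappa(t)\dd t,\qquad
 M=2|u_0|_\infty+c_0^2b^2m_0 .
\end{equation}

\begin{theorem}\label{T:main}
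Assume (A1)--(A6) and \eqref{noflux}. For every $T>0$, problem \eqref{model}
has a unique mild solution $u\in\cX$. These solutions form one global
solution, which satisfies
\begin{equation}\label{bounds}
 0\le u\le M,\qquad \|u(t)\|^2\le\bigl(\|u_0\|^2+\beta t\bigr)e^{\beta t}
 \qquad\text{for all }t\ge0 .
\end{equation}
The constant $\beta>0$ depends on $u_0$ only through $m_0$ and $|u_0|_\infty$.
In particular, if $u_0$ is not constant, there are $c_2,c_3>0$ such that
\begin{equation}\label{HBbound}
 \|u(t)\|\le c_2\bigl(\|u_0\|+t\bigr)e^{c_3t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Two mild solutions on $[0,T]$ take their values in a common compact interval
$I$. Both satisfy \eqref{flux} with $g=G_I(u)$, so they coincide by
Lemma~\ref{L:fixed}. In particular, solutions for different $T$ extend one
another.

For existence, fix $T$ and take $I=[0,M]$. Let $u$ be the function from
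Lemma~\ref{L:fixed}, and write $g=G_I(u)$ and $\tau=\tau_I$. By \eqref{flux},
$u(t)$ has mass $m_0$ for every $t$.

\step{Step 1: $u\ge0$.}
Extend $u$ and $u_0$ evenly and $g$ oddly in $x$, with period $2L$. Then $g$
is bounded, it vanishes wherever $u<0$, and \eqref{flux} reads
\[
 u(x,t)=\int_\R\Gamma(x-y,t)u_0(y)\dd y
        -\int_0^T\!\!\int_\R\Gamma_x(x-y,t-s)\,g(y,s)\dd y\dd s .
\]
Suppose that the minimum of $e^{-t}u$ on $\R\times[0,T]$ is negative, and let
it be attained at $(x_0,t_0)$. Then $t_0>0$, and $g=0$ near $(x_0,t_0)$. For
$(x,t)$ close to this point, the integrals therefore stay away from the
singularity of $\Gamma$, and we may differentiate under the integral sign. So
$u$ is smooth and satisfies $u_t=Du_{xx}$ there. At the minimum, however,
$u_{xx}\ge0$ and $u_t\le u<0$. This is a contradiction.

\step{Step 2: $u\le M$.}
By Step 1 we have $0\le\tau(u)\le\min\{u,M\}$, so $|\tau(u(t))|_1\le m_0$ and
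$|\tau(u(t))|_2^2\le Mm_0$. Then \eqref{Kbounds} gives
$|\alpha\K[\tau(u)]|\le b$, and hence $|g(t)|_2\le b\sqrt{Mm_0}$. By
\eqref{flux} and Lemma~\ref{L:kernel},
\[
 u\le|u_0|_\infty+c_0b\sqrt{Mm_0}
  \le|u_0|_\infty+\tfrac12c_0^2b^2m_0+\tfrac12M=M .
\]
Thus $\tau(u)=u$, and $g=\alpha u\K[u]$.

\step{Step 3: $u\in\cX$.}
For $n\ge1$ let $a_n(t)=(u(t),\phi_n)$ and $g_n(t)=(g(t),\psi_n)$. The
functions $g_n$ are continuous, and \eqref{B} and \eqref{flux} give
\begin{equation}\label{mode}
 a_n'=-D\mu_n^2a_n-\mu_ng_n,\qquad\text{hence}\qquad
 (a_n^2)'+D\mu_n^2a_n^2\le D^{-1}g_n^2 .
\end{equation}
We integrate this inequality and sum over $n$ to get
\[
 D\int_0^T\|u(s)\|^2\dd s\le|u_0|_2^2+D^{-1}\int_0^T|g(s)|_2^2\dd s<\infty .
\]
So $u(s)\in\cY$ for almost every $s$. For these $s$ we have $g(s)\in H^1_0$,
and the product rule, (A6) and Step 2 give
\[
 |g_x|_2\le b\|u\|+|\alpha|Mk_5\bigl(1+\sqrt{Mm_0}+\|u\|\bigr).
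\]
By \eqref{H10} there is therefore a constant $\beta>0$, independent of $T$,
with
\begin{equation}\label{beta}
 D^{-1}\sum_{n\ge1}\mu_n^2g_n^2=D^{-1}|g_x|_2^2\le\beta\bigl(1+\|u\|^2\bigr)
 \qquad\text{for almost every }s .
\end{equation}
Now we multiply the inequality in \eqref{mode} by $\mu_n^2$, drop its second
term, integrate and sum:
\begin{equation}\label{sum}
 \|u(t)\|^2\le\sum_{n\ge1}\max_{0\le s\le t}\mu_n^2a_n(s)^2
 \le\|u_0\|^2+\beta\int_0^t\bigl(1+\|u(s)\|^2\bigr)\dd s<\infty .
\end{equation}
For $t=T$ this shows that the cosine series of $u$ converges in $H^1$,
uniformly on $[0,T]$. So $u\in\cX$, and $u$ is a mild solution.

Gr\"onwall's lemma applied to \eqref{sum} gives the second bound in
\eqref{bounds}. If $\|u_0\|>0$, then
$\sqrt{\|u_0\|^2+\beta t}\le\|u_0\|+\beta t/(2\|u_0\|)$, which yields
\eqref{HBbound} with $c_2=\max\{1,\beta/(2\|u_0\|)\}$ and $c_3=\beta/2$.
\end{proof}

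As in \cite{HB}, the constants in \eqref{HBbound} depend on $u_0$. If we keep
the term that was dropped in \eqref{sum}, the exponential factor disappears.

\begin{corollary}\label{C:uniform}
The solution in Theorem~\ref{T:main} satisfies, for some $C>0$,
\[
 \|u(t)\|^2\le e^{-t}\|u_0\|^2+C(1-e^{-t})\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
With $\gamma=(\beta+1)^2/(4D)$ we have $D\mu_n^4\ge(\beta+1)\mu_n^2-\gamma$.
So \eqref{mode} gives
\[
 (e^t\mu_n^2a_n^2)'+\beta e^t\mu_n^2a_n^2
 \le e^t\bigl(D^{-1}\mu_n^2g_n^2+\gamma a_n^2\bigr).
\]
We integrate, sum over $n$, and use \eqref{beta} and $|u|_2^2\le Mm_0$. The
finite term $\beta\int_0^te^s\|u(s)\|^2\dd s$ appears on both sides and
cancels, which leaves the claim with $C=\beta+\gamma Mm_0$.
\end{proof}

\begin{remark}[constant initial data]\label{R:constant}
In \cite[Theorem 4.2]{HB}, estimate \eqref{HBbound} is stated without
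excluding constant $u_0$. For such data it says that $\|u(t)\|=O(t)$ as
$t\to0$, and this is false in general. Take $\alpha\ne0$, $u_0\equiv1$ and
$F(u,x,r)=x^{3/2}(L-x)\operatorname{sign}(r)$. Then $\K[v]=x^{3/2}(L-x)$ for
every $v$, so \eqref{noflux} and all assumptions of \cite{HB} hold, but
$\K[u_0]\notin H^2$. Since $a_n(0)=0$ and $a_n'(0)=-\mu_ng_n(0)$, Fatou's
lemma gives
\[
 \liminf_{t\to0}\frac{\|u(t)\|^2}{t^2}
 \ge\alpha^2\sum_{n\ge1}\mu_n^4(\K[u_0],\psi_n)^2=\infty .
\]
The same happens in Example~\ref{E:noflux} with $H(u)=u$ and $\omega=1/(2R)$
on $(-R,R)$, where $\K[1]$ has a corner at $x=R/2$. For constant data,
\eqref{bounds} shows that \eqref{HBbound} holds with $\sqrt t$ in place of the
summand $t$, and that it holds as written on every interval $[t_0,\infty)$
with $t_0>0$.
\end{remark}

\section{Conclusions}\label{S:conclusion}

Existence, uniqueness, non-negativity and boundedness for the adhesion model
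all follow from the two bounds \eqref{Kbounds}, one heat kernel estimate and
conservation of mass. Assumption (A6) and condition \eqref{noflux} serve only
to place the solution in $\cX$, to estimate its gradient, and to identify
\eqref{flux} with the mild formulation.

This bears on the \emph{dependent case} of \cite{HB}, in which \eqref{noflux}
is dropped and only the total flux $Du_x-\alpha u\K[u]$ vanishes at the
boundary. Under (A1)--(A5) alone, Lemma~\ref{L:fixed} and Steps 1 and 2 give a
unique global continuous solution of \eqref{flux} with $g=\alpha u\K[u]$, and
$0\le u\le M$. The first estimate of Step 3 shows that $u\in L^2(0,T;H^1)$,
and the differential equation in \eqref{mode} can be written as
\[
 \frac{\mathrm d}{\mathrm dt}(u,\phi_n)
 =-\bigl(Du_x-\alpha u\K[u],\,\phi_n'\bigr)\qquad\text{for almost every }t .
\]
This is the weak form of the non-local Robin problem, which was treated under
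different hypotheses in \cite{ACL,EPSZ}. We do not claim that $u\in\cX$ in
this case.

\end{document}
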